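# Sharpness of the sign condition for a quasilinear wave equation in two space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved small-data global existence for $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$ in $\mathbb R^{1+2}$, with $g=m+O(u^2)$, under a sign condition, and conjectured blowup or instability when the condition fails. We prove this conjecture. If the condition fails, then for an open dense set of data of size $\varepsilon$, by time $e^{S/\varepsilon^2}$ the solution either ceases to be smooth or reaches amplitude of order one and exponentially large energy. For a class of equations including $u_{tt}=(1-u^2)\Delta u$, we prove that the lifespan is finite and that its logarithm has order $\varepsilon^{-2}$. When the sign condition holds and the cubic null condition fails, we prove that the energy of every small solution tends to zero.

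## 1. Introduction

Consider the Cauchy problem in $\mathbb R^{1+2}$

$$
g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0,\qquad (u,u_t)|_{t=0}=\varepsilon(u_0,u_1). \tag{1.1}
$$

Here $g^{\alpha\beta}(u)=m^{\alpha\beta}+u^2k^{\alpha\beta}(u)$, where $m=\operatorname{diag}(-1,1,1)$, the matrix $k$ is smooth and symmetric, and $k^{00}=0$. The data lie in the space $\mathcal D$ of pairs of smooth functions compactly supported in the open unit disc, with the $C^\infty$ topology. For $\omega=(\cos\theta,\sin\theta)$ and $\hat\omega=(-1,\omega)$, put

$$
H(u,\theta)=-k^{\alpha\beta}(u)\hat\omega_\alpha\hat\omega_\beta,\qquad G(\theta)=-H(0,\theta).
$$

The *cubic null condition* is $G\equiv0$. The *sign condition* is $G\ge0$. We write $\Gamma$ for any of the translations, the rotation, the Lorentz boosts and the scaling field.

### Previous results

Small solutions are global if $G\equiv0$, and they exist for $t\le e^{c/\varepsilon^2}$ for every $G$; see Zha [10]. The best global result is the following.

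**Theorem A** (Yu [9, Theorem 1.1]). *Let $G\ge0$, $N\ge13$ and $(u_0,u_1)\in\mathcal D$. For small $\varepsilon$, (1.1) has a global solution. It is supported in $|x|\le t+1$, and*

$$
\|\Gamma^{\le N}\partial u(t)\|_{L^2}\lesssim\varepsilon\langle t\rangle^{C\varepsilon^2},\qquad 
\|\Gamma^{\le N-4}u(t)\|_{L^\infty}\lesssim\varepsilon\langle t\rangle^{-1/2+C\varepsilon^2}.
$$

When $G$ is negative somewhere, Yu shows that a formal reduced system blows up for a specially chosen profile. Yu conjectures finite-time blowup or instability for (1.1) itself [9, Remark 1.2], and also asks whether the solutions of Theorem A scatter in the energy norm [9, Remark 1.6].

The known small-data blowup theorems in two dimensions concern other equations. Their coefficients depend on $\partial u$, as in [1, 2], or they contain a semilinear term, as in [6]. Loss of hyperbolicity is known in one dimension (see [8]), and in three dimensions outside the small-data regime [7].

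### New results

Suppose $G(\theta_0)<0$. Consider the following conditions on a number $M>0$.

* **(H1)** $H(u,\theta_0)>0$ for $|u|\le M$.
* **(H2)** The spatial matrix $(g^{ij}(u))$ is positive definite for $|u|\le M$.

Both hold automatically for all small $M$, with a threshold depending only on $g$ and $\theta_0$. We also use a weaker version of (H2).

* **(H2′)** If $|u|\le M$, $\xi\neq0$ and $g^{ij}(u)\xi_i\xi_j=0$, then $u\,\partial_ug^{ij}(u)\xi_i\xi_j<0$.

**Theorem 1 (instability).** *Suppose $G(\theta_0)<0$. There is an open dense set $\mathcal U\subset\mathcal D$ with the following property. Let $(u_0,u_1)\in\mathcal U$, and let $M$ satisfy (H1) and (H2). Then there are $S,c,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, any smooth solution of (1.1) on $[0,e^{S/\varepsilon^2}]\times\mathbb R^2$ satisfies*

$$
\|u(t_\varepsilon)\|_{L^\infty}\ge M,\qquad \|\partial_tu(t_\varepsilon)\|_{L^2}\ge e^{c/\varepsilon^2}
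$$

*at some time $t_\varepsilon\le e^{S/\varepsilon^2}$. Under (H1) and (H2′), the same holds for every such solution along which $(g^{ij}(u))$ is positive semidefinite.*

No symmetry is assumed. Lemma 5 gives an explicit criterion for membership in $\mathcal U$. It suffices that, in the direction $\theta_0$, the derivative of the radiation field has no zeros just behind the front of its support.

Let $T_\varepsilon$ be the supremum of those $T$ for which (1.1) has a smooth solution on $[0,T]\times\mathbb R^2$ with $g(u)$ everywhere Lorentzian. Call the zero solution *stable* if, for all data in $\mathcal D$, the solution is global for small $\varepsilon$ and $\sup_{t,x}|u|\to0$ as $\varepsilon\to0$.

**Corollary 2 (the sign condition is necessary and sufficient).**

*(a) The zero solution is stable if and only if $G\ge0$.*

*(b) Consider $u_{tt}=(\delta^{ij}+u^2a^{ij})\partial_i\partial_ju$, where $a$ is a constant symmetric matrix. If $a\ge0$, then $T_\varepsilon=\infty$ for small $\varepsilon$. Otherwise, for an open dense set of data and all small $\varepsilon$,*

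$$
e^{c/\varepsilon^2}\le T_\varepsilon\le e^{S/\varepsilon^2}. \tag{1.2}
$$

*(c) If $g$ violates the sign condition, then some equation of the form (1.1), with the same coefficients near $u=0$, satisfies (1.2) for an open dense set of data.*

We also strengthen the conclusion of Theorem A.

**Theorem 3 (energy decay).** *Suppose $G\ge0$ and $G\not\equiv0$. For all data in $\mathcal D$ and all small $\varepsilon$,*

$$
\sup_{t\ge0}\|\partial u(t)\|_{L^2}\le C\varepsilon,\qquad \lim_{t\to\infty}\|\partial u(t)\|_{L^2}=0 .
$$

*Moreover,*

$$
\int_1^\infty\|\partial u(t)\|_{L^2}^{p}\,\frac{dt}{t}\le C_p\,\varepsilon^{p-2} \tag{1.3}
$$

*for every $p>8$. If $G>0$ everywhere, (1.3) holds for every $p\ge4$.*

Thus the only free wave to which $u$ is asymptotic in the energy norm is zero. This answers the question in [9, Remark 1.6]. The uniform bound can also be deduced from the pointwise estimates in [9, §5]; the decay and (1.3) are new. Energy decay was known for dissipative semilinear equations [5].

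The results have two limitations. We do not decide whether Theorem 1 holds for every nonzero datum. For general $g$, we do not decide whether a singularity forms after the solution becomes large.

### Method

We use the asymptotic equation in Eulerian variables. There its solution stays smooth for all slow time, although characteristics can escape to $t-r=+\infty$. After an escape, the profile grows linearly in $t-r$. This suggests that
$$u\approx p_0\,\varepsilon r^{-1/2}(t-r),$$
which has size one when $t-r\sim\varepsilon^{-1}r^{1/2}$.

We justify this in two stages. For bounded $t-r$ we adapt the approximation method of Hörmander [3] and John [4]. For large $t-r$ we prove energy estimates with $t-r$ as the evolution variable. The proof of Theorem 1 does not use Theorem A.

## 2. Preliminaries

We use standard local existence, continuation and energy estimates for wave equations. We also use the following inequalities from [3, Chapter 6], where $r=|x|$:

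$$
\begin{gathered}
\langle t\rangle^{1/2}|f(t,x)|\lesssim\|\Gamma^{\le2}f(t)\|_{L^2},\qquad 
|\partial^jf|\lesssim\langle t-r\rangle^{-j}|\Gamma^{\le j}f|,\\
|\partial f|\lesssim|f_t|+\langle t\rangle^{-1}|\Gamma f|.
\end{gathered}\tag{2.1}
$$

**The radiation field.** Let $\psi$ solve $\Box\psi=0$ with data $(u_0,u_1)$. Let $\mathcal Rf(\rho,\theta)$ be the integral of $f$ over the line $x\cdot\omega=\rho$. The Friedlander radiation field is

$$
F(z,\theta)=\frac1{2\sqrt2\,\pi}\int_0^\infty\tau^{-1/2}\,(\mathcal Ru_1-\partial_\rho\mathcal Ru_0)(\tau-z,\theta)\,d\tau .
$$

Put $A=\partial_zF$. Then $r^{1/2}\psi_t(r+z,r\omega)\to A(z,\theta)$ as $r\to\infty$, uniformly for bounded $z$ [3, §6.2]. The formula shows that $A$ is smooth and vanishes for $z\le-1$. It also shows that $A$ depends continuously on the data, locally uniformly.

**Retarded coordinates.** Use the coordinates $(r,z,\theta)$ with $z=t-r$, so that $\partial_z=\partial_t$. Set

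$$
s=\varepsilon^2\log r,\qquad D_1=r\partial_r=\varepsilon^2\partial_s,\qquad D_2=\partial_\theta,\qquad u=\varepsilon r^{-1/2}V,\qquad P=V_z .
$$

If $u(t,x)=\phi(t-|x|,x)$, the chain rule gives

$$
g^{\alpha\beta}\partial_\alpha\partial_\beta u=-u^2H\phi_{zz}-(2\partial_r+r^{-1})\phi_z-u^2\big(2k^{\alpha i}\hat\omega_\alpha\partial_i+k^{ij}(\partial_i\omega_j)\big)\phi_z+g^{ij}\partial_i\partial_j\phi .
$$

On the right, $\partial_i=r^{-1}(\omega_iD_1+\omega_i^\perp D_2)$. Substitute $\phi=\varepsilon r^{-1/2}V$ and divide by $-\varepsilon^3r^{-3/2}$. Then (1.1) becomes the exact equation

$$
2P_s+HV^2P_z+r^{-1}V^2\mathcal L_1P=\varepsilon^{-2}r^{-1}\big(\gamma^{ab}D_aD_bV+\mathcal L_2V\big). \tag{2.2}
$$

Here $\gamma(u,\theta)$ is the matrix $(g^{ij}(u))$ in the basis $(\omega,\omega^\perp)$. The operators $\mathcal L_1,\mathcal L_2$ are linear combinations of $1,D_1,D_2$ whose coefficients are smooth functions of $(u,\theta)$.

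## 3. The asymptotic equation

The formal limit of (2.2) is

$$
2J_s=G(\theta)U^2J_z,\qquad U=\int_{-1}^zJ\,dz',\qquad J|_{s=0}=A. \tag{3.1}
$$

Fix $Z\ge1$ and a smooth function $0\le\chi\le1$ with $\chi(z)=1$ for $z\le Z$ and $\chi(z)=0$ for $z\ge Z+1$. We first solve the truncated problem on $[-1,Z+1]\times\mathbb S^1$:

$$
J_s+\mu[J]J_z=0,\qquad \mu[J]=-\tfrac12\chi GU^2,\qquad J|_{s=0}=A. \tag{3.2}
$$

**Lemma 4.** *For any $G$, problem (3.2) has a unique smooth solution for all $s\ge0$. Suppose that $\tilde J$ is smooth, $|\tilde J|\le L$, and $\tilde J_s+\mu[\tilde J]\tilde J_z=f$ on an interval $[s',s'']\subset[0,S]$. Then*

$$
\sup_{[s',s'']}\|\tilde J-J\|_\infty\le C\Big(\|(\tilde J-J)(s')\|_\infty+\int_{s'}^{s''}\|f\|_\infty\,ds\Big), \tag{3.3}
$$

*where $C$ depends only on $L,S,Z,G$ and $J$.*

*Proof.* The speed $\mu$ vanishes at both ends of $[-1,Z+1]$, so its flow preserves that interval. For a short time, the iteration $J^{n+1}_s+\mu[J^n]J^{n+1}_z=0$ is bounded in any given $C^k$ and contracts in $C^0$. It therefore suffices to prove a priori bounds on bounded $s$-intervals.

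Since $J$ is transported, it is bounded. Hence so are $U$, $\mu$ and $\mu_z$. Next,

$$
(\partial_s+\mu\partial_z)J_z=-\mu_zJ_z,\qquad(\partial_s+\mu\partial_z)J_\theta=-\mu_\theta J_z,\qquad|\mu_\theta|\lesssim1+\|J_\theta\|_\infty .
$$

Gronwall's inequality bounds first $J_z$ and then $J_\theta$. For a derivative in $(z,\theta)$ of order $k\ge2$, Leibniz's rule gives

$$
\|[\partial^k,\mu]J_z\|_\infty\le C(\|J\|_{C^{k-1}})\,(1+\|J\|_{C^k}).
$$

All $C^k$ norms are therefore bounded, by induction.

Finally,

$$
(\partial_s+\mu[\tilde J]\partial_z)(\tilde J-J)=f-(\mu[\tilde J]-\mu[J])J_z,
$$

and $|\mu[\tilde J]-\mu[J]|\le C\|\tilde J-J\|_\infty$. This gives (3.3) and uniqueness. ∎

If $G(\theta)<0$, then $\mu\ge0$, so backward characteristics starting in $z\le Z$ stay there. The uniqueness argument then applies on $[-1,Z]$ alone. It shows that the solution there does not change when we alter the cutoff or increase $Z$. We obtain a smooth solution of (3.1) on

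$$
\{s\ge0,\ z\ge-1,\ G(\theta)<0\}.
$$

Its characteristics $Y(s,q,\theta)$ solve

$$
Y_s=\tfrac12|G(\theta)|\,U(s,Y,\theta)^2,\qquad Y(0,q,\theta)=q,
$$

and $J(s,Y,\theta)=A(q,\theta)$. Every point lies on exactly one characteristic.

Let $\sigma(q,\theta)\in(0,\infty]$ be the maximal existence time of $Y(\cdot,q,\theta)$. If it is finite, then $Y\to+\infty$ as $s\uparrow\sigma$. Characteristics are ordered, so $\sigma$ is nonincreasing in $q$.

Fix $\theta_0$ with $G(\theta_0)<0$. **Define $\mathcal U$** to be the set of data for which there are $q_1<q_2$ such that

$$
A(\cdot,\theta_0)\text{ has no zero in }[q_1,q_2],\qquad\sigma(q_2,\theta_0)<\sigma(q_1,\theta_0). \tag{3.4}
$$

**Lemma 5.**

*(a) Assume (3.4), and fix $\sigma(q_2,\theta_0)<s_1<s_2<\sigma(q_1,\theta_0)$. For all $\theta$ near $\theta_0$ and all nearby data,*

$$
Y(s,q_1,\theta)\le C\quad(0\le s\le s_2),\qquad\sigma(q_2,\theta)<s_1 .
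$$

*(b) If $A(\cdot,\theta_0)$ vanishes on $(-\infty,q_0]$ and has no zero in some interval $(q_0,q_2]$, then the data belong to $\mathcal U$.*

*(c) The set $\mathcal U$ is open and dense in $\mathcal D$.*

*Proof.* (a) By (3.3), $U$ depends continuously on the data, locally uniformly. The first assertion follows from continuous dependence for ordinary differential equations.

Write $Y_i=Y(s,q_i,\theta)$. Suppose $s\le s_2$ and $Y_2$ still exists. On $[Y_1,Y_2]$, the function $J$ has a fixed sign and is bounded away from zero. Also $Y_1$ and $U(s,Y_1,\theta)$ are bounded. Hence $|U(s,Y_2,\theta)|\ge cY_2-C$. So there are $c',Z_0>0$, uniform for nearby angles and data, such that

$$
\partial_sY_2\ge c'Y_2^2\qquad\text{whenever }Y_2\ge Z_0 .
$$

For the original data and $\theta=\theta_0$, choose $s'<\sigma(q_2,\theta_0)$ such that

$$
Y_2(s')>Z_0,\qquad \frac1{c'Y_2(s')}<s_1-\sigma(q_2,\theta_0).
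$$

These two lower bounds on $Y_2(s')$ persist under small perturbations. The Riccati inequality then forces escape before time $s_1$.

(b) Equation (3.1) is invariant under $(J,A)\mapsto(-J,-A)$, so assume $A>0$ on $(q_0,q_2]$. The characteristic from $q_0$ is stationary. For $q\in(q_0,q_2]$ we have $0\le U(s,Y)\le C(Y-q_0)$. Therefore $\sigma(q,\theta_0)\ge c/(q-q_0)$, which tends to infinity as $q\downarrow q_0$.

Fix $q'\in(q_0,q_2)$ and put $\ell=Y(s,q_2)-Y(s,q')$. Let $U_-$ and $U_+$ be the values of $U$ on the characteristics from $q'$ and $q_2$. Then $U_-\ge0$ and $U_+-U_-\ge c\ell$. Hence

$$
\ell_s=\tfrac12|G|\,(U_+^2-U_-^2)\ge c'\ell^2 .
$$

So $\sigma(q_2,\theta_0)<\infty$, and (3.4) holds for $q_1$ close to $q_0$.

(c) Openness follows from (a). For density, let the data be supported in $|x|\le R$, and choose $0<R<R'<1$. Let $\varphi(x)=\exp(-1/(R'^2-|x|^2))$ for $|x|<R'$, and $\varphi=0$ otherwise. Then $\partial_\rho\mathcal R\varphi$ is negative for $0<\rho<R'$ and zero for $\rho\ge R'$.

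Consider the data $(u_0,u_1+\eta\varphi)$ with any $\eta>0$. Their function $A$ vanishes for $z\le-R'$ and is positive for $-R'<z\le-R$. By (b), these data lie in $\mathcal U$. ∎

Write $y=(s,\theta)$. The next lemma describes the profile after the escape.

**Lemma 6.** *For data in $\mathcal U$, there is a closed square $Q_0$, centred at a point $y_0=(s_0,\theta_0)$ with $s_0>0$, with the following properties.*

1. *For every $k$, the functions $J$ and $U/z$ are bounded in $C^k(Q_0)$, uniformly for large $z$.*
2. *As $z\to\infty$, both converge uniformly on $Q_0$ to the same continuous, nowhere vanishing function $J_\infty$.*

*Proof.* If (3.4) holds for an interval, it holds for one of its halves. After repeated bisection and a possible change of sign, we may assume that

$$
0<a\le A\le\tfrac54a\quad\text{on }[q_1,q_2]\times I,
$$

where $I$ is a small closed arc centred at $\theta_0$. Apply Lemma 5(a), shrinking $I$ if needed. For $y\in[s_1,s_2]\times I$ and large $z$, the characteristic through $(s,z,\theta)$ has its label in $[q_1,q_2]$. So for $z\ge Z_0$, with $Z_0$ large,

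$$
a\le J\le\tfrac54a,\qquad\tfrac12az\le U\le\tfrac43az. \tag{3.5}
$$

Rewrite (3.1) as $\mathcal TJ=0$, where

$$
\mathcal T=\partial_z+b\,\partial_s,\qquad b=\frac2{|G|U^2},\qquad cz^{-2}\le b\le C_0z^{-2}.
$$

Enlarge $Z_0$ so that $C_0/Z_0<(s_2-s_1)/2$. We work in the region

$$
z\ge Z_0,\qquad s_1+C_0(Z_0^{-1}-z^{-1})\le s\le s_2,\qquad\theta\in I .
$$

Within this region, both the integral curves of $\mathcal T$ and the lines $y=\text{const}$ can be followed back to $z=Z_0$.

Differentiating $\mathcal TJ=0$ in $z$ gives $\mathcal TJ_z=-(2J/U)J_z$. By (3.5), $2J/U\ge3/(2z)$. Hence $|J_z|\lesssim z^{-3/2}$. This proves the uniform convergence of $J$, and therefore of $U/z$.

It also gives, in turn,

$$
|J_s|=|J_z|/b\lesssim z^{1/2},\qquad|U_s|\lesssim z^{3/2},\qquad|b_s|\lesssim z^{-3/2}.
$$

Since $\mathcal TJ_s=-b_sJ_s$, the function $J_s$ is bounded.

Let $m_k(z)$ be the supremum of $|\partial_y^{\le k}J|$ over the part of the region up to level $z$. Then $|\partial_y^{\le k}(U/z)|\lesssim1+m_k$. We claim that, for $|\alpha|=k\ge1$,

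$$
|\mathcal T\partial_y^\alpha J|\le C_kz^{-2}(1+m_k),
$$

provided $m_{k-1}$ is bounded. For $k=1$ this follows from $\mathcal T\partial_yJ=-(\partial_yb)J_s$ and the bound on $J_s$. For $k\ge2$, each term of $[\partial_y^\alpha,b]J_s$ contains at most one derivative of order $k$, and the claim follows.

Gronwall's inequality and induction now bound every $m_k$. Take $Q_0\subset[\frac{s_1+s_2}2,s_2]\times I$. ∎

## 4. The solution at bounded distance from the light cone

**Proposition 7.** *Fix data in $\mathcal D$, numbers $0<S_0<S_1<S$ and $Z\ge1$, and a closed arc $I\subset\{G<0\}$. For every $k$, any smooth solution of (1.1) on $[0,e^{S/\varepsilon^2}]\times\mathbb R^2$ satisfies*

$$
\|V-U\|_{C^k([S_0,S_1]\times[-1,Z]\times I)}=o(1)\qquad(\varepsilon\to0),
$$

*in the coordinates $(s,z,\theta)$.*

*Proof.* Choose a smooth function $\varrho(x)$ with $\varrho=|x|$ for $|x|\ge1$ and $|x|\le\varrho\le1$ for $|x|\le1$. With $\chi$ as in Section 3, let $v$ solve

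$$
\Box v+\chi(t-\varrho)\,v^2k^{\alpha\beta}(v)\partial_\alpha\partial_\beta v=0,\qquad(v,v_t)|_{t=0}=\varepsilon(u_0,u_1). \tag{4.1}
$$

The function $v$ is supported in $|x|\le t+1$. The nonlinearity is supported in the strip

$$
\Sigma=\{t\ge0,\ -1\le t-\varrho\le Z+1\}.
$$

Write $v=\varepsilon r^{-1/2}\tilde V$ and $\tilde P=\tilde V_z$. In this proof, $(U,J)$ denotes the solution of (3.2). We show that $v$ exists up to time $e^{S/\varepsilon^2}$, that $\tilde V\to U$, and that $u=v$ in the required region.

Let $X$ denote any of $D_1,D_2,\partial_z$. In retarded coordinates, the scaling field is $D_1+z\partial_z$. The boosts are

$$
(1+z/r)(\omega_iD_1+\omega_i^\perp D_2)-z\omega_i\partial_z .
$$

It follows that all $\Gamma$-derivatives of $\chi(t-\varrho)$ are bounded on $\Sigma$, and that

$$
|\Gamma^{\le j}v|\sim\varepsilon r^{-1/2}|X^{\le j}\tilde V|\qquad\text{on }\Sigma\cap\{r\ge1\}. \tag{4.2}
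$$

The time slices $\Sigma_t$ have bounded width. For $f$ supported in $|x|\le t+1$, radial integration therefore gives

$$
\|f\|_{L^p(\Sigma_t)}\lesssim\|\nabla_xf\|_{L^p},\qquad p=2,\infty. \tag{4.3}
$$

**Step 1: high derivatives.** Fix $n\ge8$ and put $N=2n-2$. For some $T\le e^{S/\varepsilon^2}$, assume

$$
|\Gamma^{\le n}v|\le K\varepsilon\langle t\rangle^{-1/2}\qquad\text{on }\Sigma\cap\{t\le T\}. \tag{4.4}
$$

Below, $o(1)$ refers to $\varepsilon\to0$ with $K$ fixed, uniformly in $T$.

Commute (4.1) with at most $N$ vector fields. The commutator terms are supported in $\Sigma$ and bounded by sums of products

$$
|\Gamma^{j_1}v|\,|\Gamma^{j_2}v|\,|\partial^2\Gamma^{j_3}v|,\qquad j_1+j_2+j_3\le N,\quad j_3\le N-1 .
$$

At least two of the three factors have order at most $n$, so (4.4) applies to them. By (4.3), the $L^2(\Sigma_t)$ norm of the remaining factor is bounded by a multiple of $E_N=\|\partial\Gamma^{\le N}v\|_{L^2}$. The first derivatives of the coefficients in (4.1) are $O(K^2\varepsilon^2\langle t\rangle^{-1})$. The energy estimate thus gives

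$$
E_N(t)\le C\varepsilon(1+t)^{CK^2\varepsilon^2}\le C_K\varepsilon .
$$

By (2.1) and (4.3),

$$
|\Gamma^{\le N-2}v|\le C_K\varepsilon\langle t\rangle^{-1/2}\qquad\text{on }\Sigma\cap\{t\le T\}. \tag{4.5}
$$

**Step 2: times $t\le3/\varepsilon$.** The same product estimate gives

$$
\|\Box\Gamma^{\le N-1}(v-\varepsilon\psi)\|_{L^2}\le C_K\varepsilon^3\langle t\rangle^{-1}.
$$

The corresponding initial energy norms are $O(\varepsilon^3)$. Hence, on $\Sigma\cap\{t\le T\}$,

$$
|\Gamma^{\le N-3}(v-\varepsilon\psi)|\le C_K\varepsilon^3\langle t\rangle^{-1/2}\log(2+t). \tag{4.6}
$$

For $t\le3/\varepsilon$, this gives (4.4) with $K$ replaced by $C+o(1)$, where $C$ is independent of $K$.

**Step 3: later times.** Suppose $T>3/\varepsilon$. Consider the region $1/\varepsilon\le r\le T-Z-1$, $-1\le z\le Z+1$. Equation (2.2) holds for $\tilde V$ with $k$ replaced by $\chi k$. By (4.2) and (4.5), it takes the form

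$$
\tilde P_s+\mu[\tilde P]\tilde P_z=f,\qquad|X^{\le N-4}f|\le C_K(\varepsilon r^{-1/2}+\varepsilon^{-2}r^{-1}). \tag{4.7}
$$

Since $ds=\varepsilon^2\,dr/r$, we have $\int\|f\|_\infty\,ds\le C_K\varepsilon$.

At $r=1/\varepsilon$ we have $s=o(1)$, and $\tilde P=A+o(1)$ by (4.6). So (3.3) gives $\tilde V-U=o(1)$ uniformly. Interpolating in $(z,\theta)$ with (4.5), we obtain

$$
|\partial_{z,\theta}^{\le n}(\tilde V-U)|=o(1). \tag{4.8}
$$

Multiplying (4.7) by $\varepsilon^2$ and integrating in $z$ gives $|X^{\le N-4}D_1\tilde V|\le C_K\varepsilon$. Consequently

$$
|X^{\le n}\tilde V|\le C+o(1),
$$

with $C$ independent of $K$.

It remains to treat the points of $\Sigma\cap\{t\le T\}$ with $r>T-Z-1$. They are reached from $r=T-Z-1$ by a bounded change of $r$ at fixed $(z,\theta)$. By (4.5), this changes $X^{\le n}\tilde V$ by at most $C_K\varepsilon$.

Choose $K$ large and then $\varepsilon$ small. Steps 2 and 3 improve (4.4), which holds initially. Thus $v$ exists, and the estimates above hold, up to time $e^{S/\varepsilon^2}$.

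Since $n$ is arbitrary, (4.8) gives convergence of all $(z,\theta)$-derivatives. For $s\ge S_0$ we have $r\ge e^{S_0/\varepsilon^2}$. Since $\partial_s=\varepsilon^{-2}D_1$, all $(s,z,\theta)$-derivatives of $f$ then tend to zero. By (4.7) and induction on the number of $s$-derivatives, $\tilde V\to U$ in every $C^k$ for $S_0\le s\le S_1$.

**Step 4: identification of $u$ and $v$.** Fix $\theta\in I$ and consider the half-space

$$
\Pi=\{0\le t\le e^{S/\varepsilon^2},\ t-\omega\cdot x\le Z\}.
$$

On $\Pi$ we have $\chi(t-\varrho)=1$ and $|v|\le C\varepsilon$. The difference $w=u-v$ has zero initial data. In $\Pi$ it solves a linear equation

$$
g^{\alpha\beta}(v)\partial_\alpha\partial_\beta w=\kappa(t,x)\,w
$$

with smooth $\kappa$. For small $\varepsilon$,

$$
g^{\alpha\beta}(v)\hat\omega_\alpha\hat\omega_\beta=v^2\big(G(\theta)+O(v)\big)\le0 .
$$

Thus the future boundary $t-\omega\cdot x=Z$ is null or spacelike for $g(v)$.

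Apply the energy estimate on the compact sets $\Pi\cap\{|x-x_0|\le2(t_0-t)\}$. The fluxes through their lateral boundaries are nonnegative, so $w=0$ in $\Pi$. Finally, $\Pi$ contains the points $(r+z,r\omega)$ with $S_0\le s\le S_1$ and $-1\le z\le Z$. ∎

## 5. Proof of Theorem 1

The set $\mathcal U$ is open and dense by Lemma 5. Fix data in $\mathcal U$ and a number $M$ as in the theorem.

### 5.1. An algebraic inequality

Put $B=\gamma/H$. By compactness, the hypotheses on $M$ also hold for some $M'>M$. There is a closed arc $I$ around $\theta_0$ such that $H>0$ on $[-M',M']\times I$. We claim that on this set, for some $c_1,C_1>0$,

$$
(u\,\partial_uB-2B)(\xi,\xi)\le-c_1|\xi|^2+C_1|u|\,B(\xi,\xi)\qquad\text{whenever }B(\xi,\xi)\ge0. \tag{5.1}
$$

Consider the compact set of $(u,\theta,\xi)$ with $|\xi|=1$ and $B(\xi,\xi)\ge0$. On it, the function $|u|B(\xi,\xi)$ is nonnegative. It vanishes only if $u=0$ or $B(\xi,\xi)=0$. In the first case, the left side of (5.1) equals $-2/H<0$. In the second, it equals $u\,\partial_u\gamma(\xi,\xi)/H$, which is negative by (H2′). The second case does not occur under (H2). Compactness now gives (5.1).

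### 5.2. The region

Let $y_0=(s_0,\theta_0)$ be as in Lemma 6, and put $p_0=J_\infty(y_0)\ne0$. Fix $\eta\in(0,\frac12)$ with $\frac{1+\eta}{1-\eta}M<M'$. Fix $d\in(0,s_0/4)$ so small that the square $Q_*=\{|y-y_0|_\infty\le2d\}$ lies in $Q_0\cap\{\theta\in I\}$ and

$$
|J_\infty-p_0|\le\tfrac14\eta|p_0|\qquad\text{on }Q_*.
$$

Set

$$
S=s_0+3d,\qquad r_*=e^{(s_0-d)/\varepsilon^2},\qquad\Lambda=\frac M{(1-\eta)|p_0|},\qquad Z_\varepsilon=\Lambda\varepsilon^{-1}r_*^{1/2}.
$$

We work in the region

$$
Z\le z\le Z_\varepsilon,\qquad y\in Q(z):=\{|y-y_0|_\infty\le d+z^{-1/2}\}.
$$

Here $Z\ge\max(1,d^{-2})$ is a large constant, independent of $\varepsilon$, chosen below. The squares $Q(z)$ decrease with $z$ and lie in $Q_*$. For small $\varepsilon$, throughout the region,

$$
r\ge e^{s_0/(2\varepsilon^2)},\qquad t=r+z\le e^{S/\varepsilon^2}.
$$

Let $u$ be a solution as in the theorem. Define

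$$
W=\frac Vz,\qquad\lambda=\varepsilon zr^{-1/2},\qquad\nu=\frac1{\varepsilon zr^{1/2}},\qquad\bar\lambda(z)=\max_{Q(z)}\lambda .
$$

Then $u=\lambda W$. For small $\varepsilon$,

$$
\bar\lambda\le e^{\varepsilon/2}\Lambda,\qquad\int_Z^{Z_\varepsilon}\bar\lambda\,\frac{dz}z\le2\Lambda. \tag{5.2}
$$

Indeed, $\bar\lambda$ is exponentially small for $z\le\varepsilon^{-6}$. For $z\ge\varepsilon^{-6}$,

$$
\bar\lambda=\varepsilon zr_*^{-1/2}\exp\Big(\frac1{2\varepsilon^2\sqrt z}\Big)\le e^{\varepsilon/2}\Lambda\,\frac z{Z_\varepsilon}.
$$

Next, $r^{-1/2}=(\lambda/(\varepsilon z))^{7/8}r^{-1/16}$, and $r^{-1/16}$ is smaller than any power of $\varepsilon$. Hence $\varepsilon^{-20}r^{-1/2}\le z^{-7/8}$ for small $\varepsilon$. In particular,

$$
\varepsilon^{-16}\nu\le z^{-15/8},\qquad\varepsilon^{-16}r^{-1}\le z^{-7/4},\qquad\varepsilon^{-8}\bar\lambda\le z^{1/8}. \tag{5.3}
$$

### 5.3. The bootstrap assumptions

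Write $\nabla=(\partial_s,\partial_\theta)$. All Sobolev norms below are taken over $Q(z)$ in the variable $y$. These squares have sides between $2d$ and $4d$, so the embeddings $H^4\subset C^2$ and $H^1\subset L^4$ hold with uniform constants. In particular,

$$
\|\nabla^if_1\,\nabla^jf_2\|_{L^2}\lesssim\|f_1\|_{H^4}\|f_2\|_{H^4}\qquad(i,j\le4,\ i+j\le6). \tag{5.4}
$$

By Lemma 6, some constant $K_0$ bounds the $H^4(Q_*)$ norms of $J$ and $U/z$ for all large $z$. Take $Z$ large, and then $\varepsilon$ small depending on $Z$. Proposition 7 gives, at $z=Z$,

$$
|P-p_0|,\ |W-p_0|\le\tfrac12\eta|p_0|,\qquad\|P\|_{H^4},\ \|W\|_{H^4}\le K_0+o(1). \tag{5.5}
$$

Assume that, on an interval $[Z,z']\subset[Z,Z_\varepsilon]$,

$$
|P-p_0|,\ |W-p_0|\le\eta|p_0|,\qquad\|P\|_{H^4},\ \|W\|_{H^4}\le K. \tag{5.6}
$$

We will choose $K$ first, then $Z$, then $\varepsilon$. Constants denoted $C_K$ do not depend on $Z$ or $\varepsilon$.

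By (5.2) and (5.6),

$$
|u|\le e^{\varepsilon/2}\,\frac{1+\eta}{1-\eta}\,M\le M'.
$$

Thus $H$ is bounded away from zero. Also $B\ge0$, either by (H2) or by the assumption on the solution.

Divide (2.2) by $HV^2$ to obtain

$$
P_z+\beta\cdot\nabla P+\beta_0P-h^{ab}D_aD_bV=\frac{\nu^2}{HW^2}\mathcal L_2V, \tag{5.7}
$$

where

$$
\beta\cdot\nabla+\beta_0=\frac2{z^2HW^2}\,\partial_s+\frac1{rH}\,\mathcal L_1,\qquad h=\frac B{\varepsilon^2rV^2}=\frac{\nu^2B}{W^2}\ge0 .
$$

### 5.4. Coefficients and commutators

Let $\phi$ be a smooth function of $(u,W,\theta)$ on the compact range under consideration. We have $u=\lambda W$ and $\partial_s\lambda=-\lambda/(2\varepsilon^2)$. In the chain rule, every term in which $\lambda$ is differentiated contains a factor $\lambda$. Hence

$$
\|\phi(u,W,\theta)\|_{H^4}\le C_K(1+\varepsilon^{-8}\bar\lambda)\le C_K\min(z^{1/8},\varepsilon^{-8}). \tag{5.8}
$$

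Applying up to four derivatives to $r^{-1}$ or $\nu^2$ costs a factor of at most $\varepsilon^{-8}$. By (5.3) and (5.8),

$$
\|\beta\|_{H^4}+\|\beta_0\|_{H^4}\le C_Kz^{-7/4},\qquad|h|^{1/2}\le Cz^{-15/8}. \tag{5.9}
$$

Since $V=zW$ and $H^4\subset C^2$, equation (5.7) now gives

$$
|P_z|\le C_Kz^{-7/4}. \tag{5.10}
$$

For $|\alpha|\le4$, put $w=\nabla^\alpha V$. Then

$$
w_{zz}+\beta\cdot\nabla w_z-D_a(h^{ab}D_bw)=f_\alpha, \tag{5.11}
$$

with

$$
\begin{aligned}
f_\alpha={}&-[\nabla^\alpha,\beta\cdot\nabla]P-\nabla^\alpha(\beta_0P)\\
&+[\nabla^\alpha,h^{ab}]D_aD_bV-(D_ah^{ab})D_bw+\nabla^\alpha\Big(\frac{\nu^2}{HW^2}\mathcal L_2V\Big).
\end{aligned}
$$

By (5.4) and (5.9), the first line is bounded in $L^2$ by $C_Kz^{-7/4}$. After applying Leibniz's rule, the second line has two kinds of terms.

* A term with five derivatives on $V$ contains at least one $D$ among them, and its coefficient is differentiated at most once. It is bounded pointwise by $C_K\varepsilon^{-16}\nu^2|D\nabla^{\le4}V|$.
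* In every other term, write $V=zW$ and use (5.4) and (5.8). Its $L^2$ norm is at most $C_K\varepsilon^{-16}z\max_{Q(z)}\nu^2$.

Define

$$
\mathcal N^2=\sum_{|\alpha|\le4}\|\nu D\nabla^\alpha V\|_{L^2}^2 .
$$

Then (5.3) yields

$$
\|f_\alpha\|_{L^2}\le C_Kz^{-7/4}(1+\mathcal N). \tag{5.12}
$$

### 5.5. The energy estimate

Put

$$
e_\alpha=w_z^2+h(Dw,Dw),\qquad\mathcal E(z)=\sum_{|\alpha|\le4}\int_{Q(z)}e_\alpha\,dy .
$$

Since $h\ge0$, we have $\mathcal E\ge\|P\|_{H^4}^2$. Multiplying (5.11) by $2w_z$ gives

$$
\partial_ze_\alpha+\nabla\cdot(\beta w_z^2)-2D_a(w_zh^{ab}D_bw)=(\nabla\cdot\beta)w_z^2+h_z(Dw,Dw)+2f_\alpha w_z. \tag{5.13}
$$

By the Cauchy–Schwarz inequality for the form $h$ and by (5.9), the flux through $\partial Q(z)$ is at most

$$
(|\beta|+|h|^{1/2})\,e_\alpha\le C_Kz^{-7/4}e_\alpha .
$$

The sides of $Q(z)$ move inward with speed $\frac12z^{-3/2}$. If $Z$ is large depending on $K$, the total boundary contribution to $\mathcal E'$ is therefore nonpositive.

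Next, $u_z/u=P/V$, so

$$
h_z=\frac PV\,\frac{\nu^2}{W^2}\,(u\,\partial_uB-2B).
$$

By (5.6), $\frac1{3z}\le\frac PV\le\frac3z$ and $|u|\le2|p_0|\bar\lambda$. Thus (5.1) gives

$$
h_z(\xi,\xi)\le-\frac{c_2}z\nu^2|\xi|^2+C_2\frac{\bar\lambda}z\,h(\xi,\xi),
$$

where $c_2,C_2>0$ are independent of $K$, $Z$ and $\varepsilon$. The negative term controls the top derivatives even where $h$ degenerates. Speck [7] uses a favourable term of this kind for the same purpose.

Integrate (5.13), and use (5.12) and $\|w_z\|_{L^2}\le K$. We get

$$
\mathcal E'\le-\frac{c_2}z\mathcal N^2+C_2\frac{\bar\lambda}z\mathcal E+C_Kz^{-7/4}(1+\mathcal N)\le C_2\frac{\bar\lambda}z\mathcal E+C_Kz^{-7/4}.
$$

At $z=Z$, the matrix $h$ tends to zero with $\varepsilon$, and $V$ is bounded in $C^5$ by Proposition 7. So $\mathcal E(Z)\le K_0^2+1$ for small $\varepsilon$. By Gronwall's inequality and (5.2),

$$
\mathcal E(z)\le e^{2C_2\Lambda}\big(K_0^2+1+C_KZ^{-3/4}\big).
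$$

Define $K_1^2=e^{2C_2\Lambda}(K_0^2+2)$ and choose $K=2K_1$. For large $Z$ we obtain $\|P\|_{H^4}\le K_1$. By (5.5) and (5.10), we also obtain

$$
|P-p_0|\le\tfrac12\eta|p_0|+C_KZ^{-3/4}\le\tfrac34\eta|p_0| .
$$

Finally,

$$
W(z)=\frac Zz\,W(Z)+\frac1z\int_Z^zP(\zeta)\,d\zeta
$$

is a convex combination, and the squares are nested. So the last two bounds hold for $W$ as well. This strictly improves (5.6). By continuity, (5.6) holds on all of $[Z,Z_\varepsilon]$.

### 5.6. Conclusion

Let $t_\varepsilon=r_*+Z_\varepsilon$. On the slice $t=t_\varepsilon$, the points with $Z\le z\le Z_\varepsilon$ and $|\theta-\theta_0|\le d$ have $r_*\le r\le2r_*$. For small $\varepsilon$ they lie in our region.

At $r=r_*$ we have $\lambda=\Lambda$. Hence

$$
|u|\ge\Lambda(1-\eta)|p_0|=M .
$$

Since $u_t=\varepsilon r^{-1/2}P$ and $|P|\ge|p_0|/2$,

$$
\|u_t(t_\varepsilon)\|_{L^2}^2\ge\tfrac12d\,p_0^2\,\varepsilon^2(Z_\varepsilon-Z)\gtrsim\varepsilon\,e^{(s_0-d)/(2\varepsilon^2)} .
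$$

This proves Theorem 1. ∎

### 5.7. Proof of Corollary 2

Part (a) follows from Theorem A and Theorem 1 with a small $M$. The lower bound in (1.2) is the almost global existence theorem [10].

In (b), $G=a^{ij}\omega_i\omega_j$, so Theorem A applies when $a\ge0$. Otherwise, let $\omega(\theta_0)$ be an eigenvector of $a$ with eigenvalue $-\alpha<0$. Then $H(u,\theta_0)=\alpha$, so (H1) holds for every $M$. So does (H2′), because $g^{ij}\xi_i\xi_j=0$ implies $u\,\partial_ug^{ij}\xi_i\xi_j=-2|\xi|^2$.

Along a solution with Lorentzian $g(u)$, the matrix $(g^{ij}(u))$ is positive definite. Hence $|u|<\alpha^{-1/2}$. Theorem 1 with $M=2\alpha^{-1/2}$ excludes such a solution on $[0,e^{S/\varepsilon^2}]$.

For (c), fix $\theta_0$ with $G(\theta_0)<0$. Replace $k$ by

$$
\zeta k-(1-\zeta)\operatorname{diag}(0,1,1),
$$

where $0\le\zeta(u)\le1$ is smooth, equals $1$ near $0$, and has sufficiently small support. Then $H(u,\theta_0)>0$ for all $u$. On the support of $\zeta$, the spatial matrix is positive definite. Outside it, the equation is $u_{tt}=(1-u^2)\Delta u$. The argument for (b) applies with $M=2$. ∎

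## 6. Proof of Theorem 3

Yu observed that, when $G\ge0$, the characteristics move monotonically toward the front [9, §§3.3.1, 9.3]. We turn this observation into a Lyapunov functional, namely a weighted total variation of $P$.

Put $\delta=10^{-3}$. For small $\varepsilon$, Theorem A gives $|\Gamma^{\le3}u|\lesssim\varepsilon\langle t\rangle^{-1/2+\delta}$. All constants in this section are independent of $\varepsilon$.

Regard $V$ as a function of $(r,z,\theta)$ in the region $r\ge2$, $-1\le z\le2r^{1/4}$, where $t\sim r$. In Cartesian terms,

$$
D_1=\frac r{t+r}\big((t\partial_t+x\cdot\nabla_x)+\omega_i(t\partial_i+x_i\partial_t)\big).
$$

Hence (2.1) gives

$$
|\partial_z^jD^\alpha V|\lesssim r^\delta\langle z\rangle^{-j}\qquad(j+|\alpha|\le3). \tag{6.1}
$$

Since $H+G=O(u)$, equation (2.2) takes the form

$$
D_1P-\tfrac12\varepsilon^2GV^2P_z=f,\qquad|f_z|\lesssim r^{-1/2+4\delta}.
$$

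Differentiate in $z$ and multiply by $\operatorname{sgn}P_z$. The locally Lipschitz function $|P_z|$ satisfies, almost everywhere,

$$
D_1|P_z|-\tfrac12\varepsilon^2G\,\partial_z(V^2|P_z|)\le|f_z|. \tag{6.2}
$$

**Step 1: the Lyapunov functional.** Let $w(z)=(z+2)^{1/2}$, so that $ww'=\frac12$. Let $\zeta=\zeta_0(z/r^{1/4})$, where $0\le\zeta_0\le1$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. Define

$$
\Phi(r,\theta)=\int_{-1}^\infty w\zeta|P_z|\,dz,\qquad\Psi(r,\theta)=\int_{-1}^\infty w'\zeta V^2|P_z|\,dz .
$$

Multiply (6.2) by $w\zeta$ and integrate by parts. The source term contributes $O(r^{3/8-1/2+4\delta})$. The terms containing derivatives of $\zeta$ are supported where $z\sim r^{1/4}$. By (6.1), they contribute $O(r^{-1/8+\delta})$. Thus

$$
r\partial_r\Phi+\tfrac12\varepsilon^2G\,\Psi\le Cr^{-1/10}.
$$

Integrating with respect to $dr/r$ and using $G\ge0$, we obtain

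$$
\Phi\le C,\qquad\varepsilon^2G(\theta)\int_2^\infty\Psi\,\frac{dr}r\le C. \tag{6.3}
$$

**Step 2: the energy in one direction.** Put $z_1=r^{1/4}$ and

$$
e(r,\theta)=\int_{-1}^{z_1}P^2\,dz .
$$

We have $P(z)=P(z_1)-\int_z^{z_1}P_z\,dz'$. Minkowski's inequality, (6.1) and (6.3) give

$$
e^{1/2}\le(z_1+1)^{1/2}|P(z_1)|+\Phi\le C .
$$

The same identity gives $|P|\le C/w$ for $z\le z_1$. Hence $|V|\le Cw$ there, and

$$
|VP|\le C\qquad(z\le r^{1/4}). \tag{6.4}
$$

Integration by parts and the Cauchy–Schwarz inequality give

$$
e=(VP)(z_1)-\int_{-1}^{z_1}VP_z\,dz\le Cr^{-1/4+2\delta}+(2\Phi\Psi)^{1/2}.
$$

By (6.3), $\int_2^\infty e^2\,dr/r\le C/(\varepsilon^2G(\theta))$. Since $e$ is bounded,

$$
\|e(\cdot,\theta)\|_{L^{p/2}(dr/r)}\le C\big(\varepsilon^2G(\theta)\big)^{-2/p}\qquad(p\ge4). \tag{6.5}
$$

**Step 3: the total energy.** Let $t$ be large. By (2.1), $|\partial u|\lesssim\varepsilon t^{-1/2+\delta}\langle z\rangle^{-1}$. So the region $z\ge t^{1/4}$ contributes $O(\varepsilon^2t^{-1/4+2\delta})$ to $\|\partial u(t)\|_{L^2}^2$.

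For $-1\le z\le t^{1/4}$, (2.1) and (6.1) give

$$
|\partial u|\lesssim\varepsilon r^{-1/2}|P(t-z,z,\theta)|+\varepsilon t^{-3/2+\delta},\qquad P(t-z,z,\theta)=P(t,z,\theta)+O(t^{-1+\delta}).
$$

Therefore

$$
\|\partial u(t)\|_{L^2}^2\le C\varepsilon^2\Big(\int_0^{2\pi}e(t,\theta)\,d\theta+t^{-1/5}\Big). \tag{6.6}
$$

Bounded times are covered by Theorem A. This proves the uniform energy bound.

By (6.5), (6.6) and Minkowski's inequality, (1.3) holds whenever $p\ge4$ and $G^{-2/p}\in L^1(\mathbb S^1)$. If $G>0$ everywhere, this covers every $p\ge4$. In general, $G$ is a nonzero trigonometric polynomial of degree at most two. It has finitely many zeros, each of order at most four. So every $p>8$ is allowed.

**Step 4: convergence to zero.** For large $t$, we have $|u|\,|\partial u|\lesssim\varepsilon^2/t$. Where $z\le r^{1/4}$, this follows from (6.4) and (2.1). Elsewhere $z\gtrsim t^{1/4}$, and it follows from $|u|\,|\partial u|\lesssim\varepsilon^2t^{-1+2\delta}\langle z\rangle^{-1}$.

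The standard energy estimate then gives $\|\partial u(t)\|_{L^2}\le C\|\partial u(\tau)\|_{L^2}$ for $t/2\le\tau\le t$. By (1.3) with $p=10$,

$$
\|\partial u(t)\|_{L^2}^{10}\le C\int_{t/2}^t\|\partial u(\tau)\|_{L^2}^{10}\,\frac{d\tau}\tau\longrightarrow0\qquad(t\to\infty).
$$

This proves Theorem 3. ∎
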